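# A short proof that BS(1,k) is strongly regularly bi-interpretable with the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniyarova and Myasnikov proved that $BS(1,k)$, $k>1$, is strongly regularly bi-interpretable with the ring $\mathbb Z$, and deduced a description of all groups elementarily equivalent to it. We derive both results from one parameter-free formula, which defines integer powers in the base subgroup and is verified by Fermat's little theorem. The proof also covers $k<-1$.

## 1. Introduction

Fix an integer $k$ with $|k|\ge 2$, and let
$$G=BS(1,k)=\langle a,b\mid b^{-1}ab=a^k\rangle .$$
We regard $G$ as a structure in the language of groups, and $\mathbb Z$ as a structure in the language of rings. We prove the following theorems, whose terms are defined in Section 2.

**Theorem A.** *The group $G$ is strongly regularly bi-interpretable with $\mathbb Z$. Both interpretations can be chosen without parameters, so that parameters occur only in the definable isomorphism between $G$ and its interpreted copy.*

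**Theorem B.** *A group is elementarily equivalent to $G$ if and only if it is isomorphic to $BS(1,k,Z)=Z[1/k^Z]\rtimes Z$ for some ring $Z\equiv\mathbb Z$. For rings $Z_1,Z_2\equiv\mathbb Z$, we have $BS(1,k,Z_1)\cong BS(1,k,Z_2)$ if and only if $Z_1\cong Z_2$.*

### Previous work

Noskov [No] interpreted $\mathbb Z$ in $G$ with parameters. For $k>1$, Khélif [Kh] outlined a proof of bi-interpretability with parameters; see also [KMS, §13.1]. Strong regular bi-interpretability and Theorem B, for $k>1$, are due to Daniyarova and Myasnikov [DM, Theorems 3 and 5]. Kharlampovich and Miasnikov [KM, Proposition 6.16] deduced from [DM] bi-interpretability with parameters for $k<-1$.

The proof in [DM] is the only complete proof of strong regular bi-interpretability that I know. It has four stages.

1. Define divisibility of exponents on $\langle b\rangle$. Obtain multiplication of exponents by J. Robinson's definition of multiplication from addition and divisibility [Ro].
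2. Use this multiplication in a further formula to define $(x,b^n)\mapsto x^n$ for $x$ in the base subgroup $\mathbb Z[1/k]$.
3. Characterize the units of $\mathbb Z[1/k]$, define the corresponding subset of $G$, and construct automorphisms of $G$. This gives the admissible parameters.
4. Compute both composite interpretations as functions of the parameters.

The more general interpretation of arithmetic in [KM] also obtains multiplication from addition and divisibility.

### What is new

The new step is Lemma 1. It defines the power map of stage 2 directly, *before any multiplication is available*. Multiplication then comes from the identity $(x^m)^n=x^{mn}$, so Robinson's theorem is not needed.

The resulting interpretation of $\mathbb Z$ has no parameters. As a result, the composite coordinate map on the arithmetic side is simply $(z,i,m)\mapsto m$. We need no information about units or automorphisms, and Theorem B follows by transferring two sentences. Negative $k$ needs no separate argument.

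Some ingredients are borrowed. The elementary facts (4) and (5) below, and the use of commutators to express divisibility and congruences, appear in [DM]. The formula saying that $x$ is conjugate to $x^k$ is used in [CK]. Identifying an unknown exponent by comparing two congruences is in the spirit of Matiyasevich's definition of exponentiation; see [Da].

Apart from the standard description (1) of $G$ and the basic formalism of interpretations, we use only two outside facts:

- Fermat's little theorem.
- The set $\mathbb N$ and the function $n\mapsto k^n$ on $\mathbb N$ are definable in the ring $\mathbb Z$ (Lagrange's four-square theorem and Gödel [Gö, Satz VII]).

Of these, the second is used in [DM] as well.

## 2. Definitions

Throughout, *definable* means definable without parameters.

### The groups

Put $R=\mathbb Z[1/k]$. As is well known, $G=R\rtimes\mathbb Z$, with
$$(x,m)(y,n)=(x+k^{-m}y,\ m+n),\qquad a=(1,0),\quad b=(0,1). \tag{1}$$
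Let $d\colon G\to\mathbb Z$ be the epimorphism $(x,m)\mapsto m$, and put
$$A=d^{-1}(0),\qquad B=d^{-1}(1),\qquad D_m=k^m-1\in R\quad(m\in\mathbb Z).$$
We identify $A$ with the additive group of $R$, so the power $x^n$ of $x\in A$ is the element $nx$ of $R$. For $x\in A$ and $g\in G$, formula (1) gives
$$g^{-1}xg=k^{d(g)}x,\qquad [x,g]:=x^{-1}g^{-1}xg=D_{d(g)}\,x. \tag{2}$$

Let $Z\equiv\mathbb Z$. The formulas defining the order and exponentiation in $\mathbb Z$ give nonzero elements $k^i$ of the domain $Z$, for $0\le i\in Z$, with $k^0=1$ and $k^{i+j}=k^ik^j$. Inverting all of them gives the ring
$$Z[1/k^Z]=\{zk^i: z,i\in Z\}. \tag{3}$$
The group $BS(1,k,Z)$ is the set $Z[1/k^Z]\times Z$ with the product (1).

### Interpretations

An *interpretation* $\Gamma$ of a structure $N$ in a structure $M$ is a list of formulas defining a set $U\subseteq M^r$, an equivalence relation on $U$, and operations on the quotient, such that the resulting structure $\Gamma(M)$ is isomorphic to $N$. A *coordinate map* is a map $U\to N$ inducing an isomorphism $\Gamma(M)\to N$. We apply coordinate maps to tuples componentwise.

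Formulas about $\Gamma(M)$ translate uniformly into formulas about $M$ [Ho, §5.3]. Hence interpretations compose, with $(\Delta\circ\Gamma)(M)=\Delta(\Gamma(M))$, and so do their coordinate maps. For the same reason, if $\Gamma$ has no parameters and $M'\equiv M$, then $\Gamma(M')$ is well defined and $\Gamma(M')\equiv N$.

We now spell out *strong regular bi-interpretability* [DM, Definitions 6 and 7], in the case where the interpretation $\Delta$ of $G$ in $\mathbb Z$ has no parameters. It requires a list of group formulas $\Gamma$, group formulas $\varphi$ and $\theta$, and a ring formula $\eta$, with the following properties.

- **(R1)** The set $\varphi(G)$ is nonempty, and $\Gamma$ interprets $\mathbb Z$ in $G$ with any parameters $\bar p\in\varphi(G)$.
- **(R2)** If an integer tuple $\bar r$ represents a tuple of $\Delta(\mathbb Z)$ satisfying $\varphi$, then $\eta(\,\cdot\,;\bar r)$ defines a coordinate map for $\Gamma\circ\Delta$ with parameters $\bar r$.
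- **(R3)** If $\bar p\in\varphi(G)$, then $\theta(\,\cdot\,;\bar p)$ defines a coordinate map for $\Delta\circ\Gamma$ with parameters $\bar p$.
- **(R4)** For each $\bar p\in\varphi(G)$ there are coordinate maps $\mu_\Gamma$ for $(\Gamma,\bar p)$ and $\mu_\Delta$ for $\Delta$ such that $\theta(\,\cdot\,;\bar p)$ defines $\mu_\Delta\circ\mu_\Gamma$, and $\eta(\,\cdot\,;\bar r)$ defines $\mu_\Gamma\circ\mu_\Delta$ for every $\bar r\in\mu_\Delta^{-1}(\bar p)$.

Our $\Gamma$ and $\eta$ will not involve their parameter variables at all.

## 3. The key lemma

In this section, divisibility and congruences involving the $D_m$ are taken in $R$. Note that an integer coprime to $k$ divides another integer in $R$ if and only if it does so in $\mathbb Z$.

We need two familiar facts. The first is
$$D_{mt}\equiv tD_m \pmod{D_m^2},\quad\text{and hence}\quad D_m\mid D_{mt}\qquad(m,t\in\mathbb Z). \tag{4}$$
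Indeed, $\varepsilon^2=0$ implies $(1+\varepsilon)^t=1+t\varepsilon$ for all $t\in\mathbb Z$. Apply this to $\varepsilon=D_m$ in the ring $R/D_m^2R$.

The second is
$$\text{if } m\ge3 \text{ and } D_m\mid D_j,\text{ then } j\in m\mathbb Z. \tag{5}$$
To see this, write $j=mt+r$ with $0\le r<m$. Then $D_r\equiv D_j\equiv0\pmod{D_m}$, so $D_m$ divides $D_r$ in $\mathbb Z$. Since $|D_r|\le |k|^{m-1}+1<|k|^m-1\le|D_m|$, we get $D_r=0$, and so $r=0$.

**Lemma 1.** *Let $n\in\mathbb Z$ and $x,y\in R$. Then $y=nx$ if and only if for every $m\in\mathbb Z$ there is $j\in\mathbb Z$ such that*
$$\text{(i)}\ \ D_m\mid D_j,\qquad \text{(ii)}\ \ D_{m+1}\mid D_{j+n},\qquad \text{(iii)}\ \ D_j\,x\equiv D_m\,y \pmod{D_m^2}.$$

*Proof.* If $y=nx$, take $j=mn$. Then $j+n=(m+1)n$, and all three conditions follow from (4).

Conversely, let $p>|k|+1$ be a prime. Put $m=p-1$ and choose $j$ satisfying (i)–(iii). By (i) and (5), $j=mt$ for some $t\in\mathbb Z$. By (ii) and (5), $p$ divides $j+n=pt+(n-t)$, so
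$$t\equiv n\pmod p .$$
By (iii) and (4), $tD_mx\equiv D_my\pmod{D_m^2}$. Cancelling $D_m\neq0$ gives
$$tx\equiv y\pmod{k^{p-1}-1}.$$
By Fermat's little theorem, $p$ divides $k^{p-1}-1$. The two congruences therefore give $nx-y\in pR$. Thus the numerator of the rational number $nx-y$ is divisible by every prime $p>|k|+1$, and so $y=nx$. ∎

Conditions (i)–(iii) involve only *addition* of the exponents $m,j,n$. This is why they can be written directly in the group.

**Lemma 2.** *The sets $A$ and $B$, and the map $A\times G\to A$, $(x,g)\mapsto x^{d(g)}$, are definable in $G$.*

*Proof.* We have
$$x\in A\iff\exists g\ (g^{-1}xg=x^k),\qquad c\in B\iff\forall x\in A\ (c^{-1}xc=x^k).$$
Both follow from (2), once we note that an element $x$ conjugate to $x^k$ has $d(x)=k\,d(x)$, hence $d(x)=0$.

Let $u\preceq v$ abbreviate $\forall s\in A\ \exists t\in A\ ([s,v]=[t,u])$. By (2), this says that $D_{d(u)}\mid D_{d(v)}$. Let $P(x,g,y)$ be the formula
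$$x,y\in A\ \wedge\ \exists c\in B\ \forall u\ \exists v\ \Big(u\preceq v\ \wedge\ uc\preceq vg\ \wedge\ \exists w\in A\ \ [x,v]=[y,u]\,[[w,u],u]\Big).$$
Put $n=d(g)$, $m=d(u)$ and $j=d(v)$. By (2), the three conditions in parentheses are exactly (i), (ii) and (iii). Since $d$ is onto, Lemma 1 shows that $P(x,g,y)$ holds if and only if $x\in A$ and $y=x^{d(g)}$. ∎

## 4. Proof of Theorem A

**The interpretation $\Gamma$ of $\mathbb Z$ in $G$.** Its domain is $G$ and its coordinate map is $d$. The preimages of $0$ and $1$ are $A$ and $B$, and
$$\begin{aligned}
d(f)=d(g)&\iff fg^{-1}\in A,\\
d(f)+d(g)=d(h)&\iff fgh^{-1}\in A,\\
d(f)\,d(g)=d(h)&\iff \forall x\in A\ \ \big(x^{d(f)}\big)^{d(g)}=x^{d(h)}.
\end{aligned}$$
The last equivalence holds because $A$ is nontrivial and torsion-free. By Lemma 2, all these relations are definable.

**The interpretation $\Delta$ of $G$ in $\mathbb Z$.** This is the usual one, as in [KMS, DM]. Its domain is $\mathbb Z^3$ and its coordinate map is
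$$\mu(z,i,m)=(zk^i,m)=b^{-i}a^zb^{i+m}.$$
Equality and the graph of the product pull back to the conditions
$$\begin{gathered}
z_1k^{i_1}=z_2k^{i_2}\ \wedge\ m_1=m_2,\\
z_1k^{i_1}+z_2k^{i_2-m_1}=z_3k^{i_3}\ \wedge\ m_1+m_2=m_3.
\end{gathered}\tag{6}$$
These become ring formulas on clearing denominators: we say that the equation holds after adding to all its exponents some $N$ that makes them nonnegative. The identity and inversion are definable from the product.

**The two composites.** For $\alpha\in A$ and $\beta\in B$, define $\mu_{\alpha\beta}\colon\mathbb Z^3\to G$ by
$$\mu_{\alpha\beta}(z,i,m)=\beta^{-i}\alpha^z\beta^{i+m}.$$
In particular, $\mu_{ab}=\mu$.

For all such $\alpha,\beta$, the map $d\circ\mu_{\alpha\beta}\colon\mathbb Z^3\to\mathbb Z$ is $(z,i,m)\mapsto m$. It is defined by the formula
$$\eta(z,i,m,x):\qquad x=m .$$

The map $\mu_{\alpha\beta}\circ d\colon G^3\to G$ is defined by the formula
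$$\theta(f,g,h,x;\alpha,\beta):\qquad \exists y\,\exists w\ \big(P(\alpha,f,y)\ \wedge\ wh^{-1}\in A\ \wedge\ w\beta=\beta w\ \wedge\ x=g^{-1}yg\,w\big).$$
Indeed, the first condition says that $y=\alpha^{d(f)}$. The second says that $w=s\beta^{d(h)}$ for some $s\in A$. By (2), the third then says that $(k-1)s=0$, that is, $w=\beta^{d(h)}$. Finally, $g^{-1}yg=\beta^{-d(g)}y\beta^{d(g)}$ by (2). So $\theta$ says that $x=\mu_{\alpha\beta}(d(f),d(g),d(h))$.

**The parameters.** Let $\varphi(\alpha,\beta)$ say:

> $\alpha\in A$, $\beta\in B$, and $\theta(\,\cdot\,;\alpha,\beta)$ is the graph of a map $G^3\to G$ inducing an isomorphism $\Delta(\Gamma(G))\to G$.

This is a first-order formula. The equivalence relation and the product of $\Delta(\Gamma(G))$ are definable relations on triples from $G$. One states that $\theta$ defines a surjective function, that its fibres are the equivalence classes, and that it preserves the product.

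The map $d$ induces an isomorphism $\Delta(\Gamma(G))\to\Delta(\mathbb Z)$, and $\theta$ defines $\mu_{\alpha\beta}\circ d$. Hence, for $\alpha\in A$ and $\beta\in B$,
$$G\models\varphi(\alpha,\beta)\iff \mu_{\alpha\beta}\text{ is a coordinate map for }\Delta. \tag{7}$$

**Verification.**

- (R1) holds because $\varphi(a,b)$ is true by (7), and $\Gamma$ does not involve the parameters.
- (R2) holds because $\Gamma\circ\Delta$ does not involve the parameters, and $\eta$ defines its coordinate map $d\circ\mu$.
- (R3) holds by the definition of $\varphi$.
- For (R4), given $(\alpha,\beta)\in\varphi(G)$, take $\mu_\Gamma=d$ and $\mu_\Delta=\mu_{\alpha\beta}$. The latter is a coordinate map by (7), and we have shown that $\theta$ and $\eta$ define the two composites. ∎

## 5. Proof of Theorem B

Let $Z\equiv\mathbb Z$. By (3), the map $(z,i,m)\mapsto(zk^i,m)$ sends $Z^3$ onto $BS(1,k,Z)$. Read in $Z$, the formulas (6) are precisely the pullbacks of equality and of the product (1) under this map. Since $\Delta$ has no parameters,
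$$BS(1,k,Z)\cong\Delta(Z)\equiv G .$$

Conversely, let $H\equiv G$ and put $Z=\Gamma(H)$. Since $\Gamma$ has no parameters, $Z\equiv\mathbb Z$. The sentence $\exists\alpha\,\exists\beta\ \varphi(\alpha,\beta)$ holds in $G$, hence in $H$. By the definition of $\varphi$,
$$H\cong\Delta(\Gamma(H))\cong BS(1,k,Z).$$

Finally, the statement that $(z,i,m)\mapsto m$ induces an isomorphism $\Gamma(\Delta(Z))\to Z$ is a first-order sentence about the ring $Z$. It holds in $\mathbb Z$, hence in every $Z\equiv\mathbb Z$. Therefore $\Delta(Z_1)\cong\Delta(Z_2)$ implies
$$Z_1\cong\Gamma(\Delta(Z_1))\cong\Gamma(\Delta(Z_2))\cong Z_2 .$$
In the other direction, an isomorphism $Z_1\to Z_2$ induces an isomorphism $\Delta(Z_1)\to\Delta(Z_2)$. ∎
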